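\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,tikz,hyperref}

\title{Optimally Balanced One-Bend Drawings of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{plus-contact representation} of a graph, each vertex is an axis-parallel plus and each edge is a contact between two arms. The representation is \emph{$c$-balanced} if no arm has more than $c\Delta+O(1)$ contacts, where $\Delta$ is the maximum degree. It has been open whether some $c<1$ works for all planar graphs. We show that the optimal constant is $1/2$. Every plane graph has a representation, computable in linear time, in which each vertex $v$ uses at most three arms, with at most $\lceil\deg(v)/2\rceil$ contacts each. More generally, every plane graph has a planar orthogonal drawing with one bend per edge in which each vertex is, up to rotation, any prescribed box whose aspect ratio is at most~$2$ and whose half-perimeter is at least the degree. Both bounds are exactly tight. The proof rests on a characterization of the \textsf{T}-contact representations of a triangulation by spanning trees.

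\keywords{Contact Representations \and Orthogonal Drawings \and Planar L-Drawings \and Kandinsky Model}
\end{abstract}

\section{Introduction}

In a \emph{plus-contact representation} of a graph, every vertex is drawn as a center with four axis-parallel \emph{arms}, and two such shapes touch exactly if their vertices are adjacent. If each shape has only three arms, we speak of a \emph{\textsf{T}-contact representation} (Fig.~\ref{fig:example}). The \emph{load} of an arm is its number of contacts. De Fraysseix, Ossona de Mendez, and Rosenstiehl~\cite{FOR} proved that every planar graph has a \textsf{T}-contact representation. In their construction, a single arm may carry almost all edges of its vertex.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.85,yscale=0.55]
\draw[very thick,gray] (0,0)--(0,6)--(6,6)--(6,0);
\draw[gray] (0,0)--(6,0);
\node[left] at (0,3) {$s_1$};
\node[right] at (6,3) {$s_2$};
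\node[above] at (3,6) {$s_3$};
\draw[very thick] (0,1)--(6,1) (2,1)--(2,4);
\draw[very thick,blue] (2,2.5)--(6,2.5) (4.5,2.5)--(4.5,6);
\draw[very thick,red] (0,4)--(4.5,4) (1,4)--(1,6);
\draw[dashed] (2.6,0.4)--(2,1)--(1,2.5)--(1,4)--(0.5,5) (1,4)--(2.8,5)
  (2,1)--(4,1.7)--(4.5,2.5)--(3.2,3.3) (4.5,2.5)--(5.3,4.3);
\foreach \p in {(2.6,0.4),(1,2.5),(0.5,5),(2.8,5),(4,1.7),(3.2,3.3),(5.3,4.3)}
  \node[circle,draw,fill=white,inner sep=1.3pt] at \p {};
\foreach \p in {(2,1),(4.5,2.5),(1,4)}
  \node[circle,fill,inner sep=1.8pt] at \p {};
\end{tikzpicture}
\caption{\label{fig:example}A framed \textsf{T}-contact representation of the octahedron. Joining each center to its three faces gives a tree (dashed).}
\end{figure}

Following the two arms of each contact yields a drawing with one bend per edge. If the edges are directed from their vertical to their horizontal segment, this is a \emph{planar L-drawing} in the sense of Chaplick et al.~\cite{Chaplick}. Angelini, Chaplick, Cornelsen, and Da Lozzo~\cite{ACCD} showed that the directions may be prescribed, provided that there are no 2-cycles and the embedding is \emph{bimodal}, i.e., the incoming edges of each vertex are consecutive. In an L-drawing, the load is the number of edges that overlap at a port.

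To separate the overlapping edges, the vertices are enlarged to boxes, as in the Kandinsky model~\cite{FK}. The loads then dictate the size of the boxes. Sides of length $\deg(v)/2+O(1)$ are known to suffice for planar drawings with two bends per edge~\cite{BKant}, and for drawings with one bend per edge in which edges may cross~\cite{BKauf}. For planar drawings with one bend per edge, the known bound is $\deg(v)$~\cite{BKauf}.

Durocher and Mondal~\cite{DM} initiated the study of \emph{$c$-balanced} representations, in which all loads are at most $c\Delta+O(1)$ for a graph of maximum degree $\Delta$. They showed that the best constant lies between $1/4$ and $1/3$ for 2-trees, and between $1/3$ and $1/2$ for planar 3-trees. Biedl and Mondal~\cite{BM} obtained $c=1/2$ for graphs that have a rectangular dual, and hence no separating triangle; the algorithm in~\cite{ACCD} grew out of their construction. They left open whether any constant $c<1$ works for all planar graphs.

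\subsubsection{Contribution:}
We solve this problem and determine the optimal constant. Every plane graph has a \textsf{T}-contact representation in which the loads at each vertex $v$ are at most $\lceil\deg(v)/2\rceil$. Thus, planarity, one bend per edge, and squares of half the degree can be achieved together. This is a special case of Theorem~\ref{thm:main}, which allows a different box shape at each vertex. Together with a matching lower bound, it yields an exact answer for all integers $1\le h\le w\le 2h$:
\begin{quote}
All plane graphs of maximum degree $\Delta$ have a planar one-bend drawing with boxes congruent to a $w\times h$ rectangle if and only if $\Delta\le w+h$.
\end{quote}
The constant $1/2$ is optimal even for planar 3-trees with a free choice of the embedding (Theorem~\ref{thm:lower}). This closes the gap left for that class in~\cite{DM}.

We do not use rectangular duals. Instead, we characterize the ways in which the edges of a triangulation can be distributed to the arms of its \textsf{T}s: a distribution can be drawn in a rectangular frame if and only if cutting each vertex into its three arms leaves a tree (Theorem~\ref{thm:char}). In its dual form, this condition is an analogue of the \emph{angular trees} that Kobourov, Ueckerdt, and Verbeek~\cite{KUV} introduced to construct \textsf{L}-contact representations of planar Laman graphs. Our input graphs are undirected, so the recognition problems for digraphs raised in~\cite{ACCD} are not addressed here.

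One routine lemma, marked $(\star)$, is proved in the appendix.

\section{Preliminaries}

The graphs to be drawn are simple. A \emph{plane graph} comes with a fixed planar embedding, including the outer face, and all its drawings and representations have to respect it. Running times refer to the word RAM.

\subsubsection{Contact Representations.}
A \emph{plus} (a \emph{\textsf{T}}) consists of four (three) axis-parallel segments of positive length, its \emph{arms}, that leave a common \emph{center} in different directions. All four rotations of a \textsf{T} are allowed. The other end of an arm is its \emph{tip}. In a \emph{contact representation}, the shapes of non-adjacent vertices are disjoint. The shapes of adjacent vertices share exactly one point, which is a tip of one shape and an interior point of an arm of the other. No point lies in three shapes. The load of an arm counts all contacts on it, including the one at its tip. A \textsf{T} can always be turned into a plus by adding a short arm of load zero.

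\subsubsection{Box Drawings.}
In a \emph{one-bend box drawing}, the vertices are pairwise disjoint axis-parallel rectangles. The edges are pairwise disjoint orthogonal polylines with at most one bend. They meet the boxes only in their end points, which are not corners. In a \emph{grid drawing}, the edges run on the lines of the integer grid and each box is a union of unit squares centered at grid points. Hence, a side of length $\ell$ has room for $\ell$ edges. The following conversion is essentially due to Durocher and Mondal~\cite{DM}.

\begin{lemma}[$\star$]\label{lem:boxes}
Let a plus- or \textsf{T}-contact representation of a plane graph $G$ be given.
\begin{enumerate}
\item[(i)] The centers can be perturbed to have distinct x- and distinct y-coordinates, with each contact staying on the same two arms.
\item[(ii)] Choose for each vertex a box with positive integer side lengths such that each side is at least as long as the load of the arm pointing towards it. Then $G$ has a one-bend grid drawing with these boxes in which each side receives the edges of its arm. Its width (height) is at most $|V(G)|$ plus the total width (height) of the boxes.
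\end{enumerate}
Given the coordinates in sorted order, both steps take linear time.
\end{lemma}

\subsubsection{Orthogonal Representations.}
We use the bend-free case of a theorem of Tamassia.

\begin{theorem}[\cite{Tamassia}, see also {\cite[Chap.~5]{DETT}}]\label{thm:tamassia}
Let $H$ be a connected plane graph whose angles are labeled $90^\circ$, $180^\circ$, or $270^\circ$, with sum $360^\circ$ at each vertex. Suppose that the number of $90^\circ$ angles minus the number of $270^\circ$ angles is $4$ in each inner face and $-4$ in the outer face. Then $H$ has a planar drawing with these angles in which each edge is one axis-parallel segment. Such a drawing, with integer coordinates in $O(|V(H)|)$, can be computed in linear time.
\end{theorem}

\subsubsection{Canonical Orderings.}
Let $G$ be a plane triangulation with $N\ge4$ vertices and with outer vertices $s_1,s_2,s_3$ in counterclockwise order. There are an ordering $v_1=s_1,v_2=s_2,v_3,\dots,v_N=s_3$ of its vertices and $s_1$--$s_2$-paths $P_2,\dots,P_N$ with the following properties~\cite{FPP}; the ordering can be found in linear time~\cite{CP}. We have $P_2=s_1s_2$ and $P_N=s_1s_3s_2$. For $i\ge 3$, the earlier neighbors of $v_i$ form a subpath $u_1\dots u_t$ of $P_{i-1}$ with $t\ge2$, and $P_i$ is obtained by replacing this subpath with $u_1v_iu_t$. The triangles $u_ju_{j+1}v_i$ are faces of $G$. We call them the \emph{lower faces} of $v_i$, and we call $u_ju_{j+1}$ the \emph{base} of $u_ju_{j+1}v_i$. Each inner face is a lower face of its last vertex. Each edge $e$ of a path $P_i$ with $i<N$ is the base of exactly one face $f(e)$, which is a lower face of a vertex after $v_i$.

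\subsubsection{Splits.}
Let $G$ be a triangulation as above, with $k=N-3$ inner vertices. It has $3k$ inner edges and $2k+1$ inner faces. An \emph{angle} at $v$ is a pair $(v,f)$, where $f$ is a face incident to $v$. A \emph{split} $S$ selects three angles at each inner vertex. They cut the cyclic sequence of edges at this vertex into three non-empty \emph{groups}. We associate two graphs with $S$.
\begin{itemize}
\item The \emph{angle graph} $R(S)$ has the inner vertices and the inner faces of $G$ as nodes. It has an edge $vf$ for each angle $(v,f)\in S$.
\item The \emph{group graph} $F(S)$ has a node for each group and one node $\rho$ for the three outer vertices together. Each inner edge of $G$ joins the two nodes to which its ends belong. Parallel edges are kept.
\end{itemize}
Both graphs have $3k+1$ nodes and $3k$ edges.

In a \emph{framed representation} of $G$, the vertices $s_1$, $s_2$, and $s_3$ are the left, the right, and the top side of a rectangle. The two upper corners stand for the edges $s_1s_3$ and $s_2s_3$, and the bottom side stands for $s_1s_2$. The inner vertices form a \textsf{T}-contact representation inside the rectangle. Each inner edge at $s_i$ is a tip in the relative interior of the side of $s_i$, and there are no other contacts with the frame. See Fig.~\ref{fig:example}. The representation \emph{realizes} $S$ if the groups of $S$ are the sets of edges on the arms.

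\section{Balanced Representations of Plane Graphs}

We first state the main result and derive its consequences. The two tools for its proof are developed in Sects.~\ref{sec:char} and~\ref{sec:split}.

\subsection{Arbitrary Plane Graphs}\label{sec:main}

A pair $(w,h)$ of integers is \emph{admissible} for $d\ge0$ if
\[
w\ge h\ge \max\{1,\lfloor d/3\rfloor\}\qquad\text{and}\qquad w+h\ge d .
\]
In particular, this holds if $1\le h\le w\le2h$ and $w+h\ge d$.

\begin{theorem}\label{thm:main}
Let $G$ be a plane graph and, for each vertex $v$, let $(w_v,h_v)$ be admissible for $\deg(v)$. Then $G$ has a \textsf{T}-contact representation in which, for each vertex $v$, two arms have load at most $h_v$ and the third has load at most $w_v$. It can be computed in linear time.
\end{theorem}

\begin{proof}
Enclose $G$ in a new triangle $s_1s_2s_3$ and add edges to obtain a plane triangulation $G^+$. The vertices of $G$ are the inner vertices of $G^+$. Call the edges of $G$ \emph{original}.

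By Lemma~\ref{lem:split}, there is a split $S$ of $G^+$ such that $R(S)$ is a tree and, at each inner vertex $v$, two groups contain at most $h_v$ original edges and the third contains at most $w_v$. By Theorem~\ref{thm:char}, some framed representation realizes $S$. Remove the frame and slightly retract each tip that represents a non-original edge. No point lies in three shapes, so this affects no other contact. The result represents $G$, and the load of each arm is the number of original edges in its group. Each step takes linear time.\qed
\end{proof}

The choice $w_v=h_v=\max\{1,\lceil\deg(v)/2\rceil\}$ answers the question of Biedl and Mondal~\cite{BM}.

\begin{corollary}\label{cor:half}
Every plane graph has a \textsf{T}-contact representation, and hence a plus-contact representation, in which all loads at each vertex $v$ are at most $\lceil\deg(v)/2\rceil$.
\end{corollary}

Apply Lemma~\ref{lem:boxes}(i) to this representation, route each edge along its two arms, and direct it from the vertical to the horizontal arm. The two collinear arms of a \textsf{T} are consecutive around its center, so the resulting digraph is bimodal.

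\begin{corollary}
Every plane graph has a bimodal orientation with a planar L-drawing in which at most $\lceil\deg(v)/2\rceil$ edges share a port of any vertex $v$.
\end{corollary}

For box drawings, we rotate each $w_v\times h_v$ box such that an arm of maximum load points towards a side of length $w_v$. All sides have length at least $h_v$, so Lemma~\ref{lem:boxes}(ii) applies. The coordinates of the centers come from Theorem~\ref{thm:tamassia} and can be sorted by bucket sort.

\begin{corollary}\label{cor:boxes}
Under the assumptions of Theorem~\ref{thm:main}, one can compute in linear time a one-bend grid drawing of $G$ in which each vertex $v$ is a $w_v\times h_v$ or an $h_v\times w_v$ box. In particular, every plane graph with $n$ vertices has a one-bend grid drawing of width and height at most $5n$ in which each vertex $v$ is a square of side $\max\{1,\lceil\deg(v)/2\rceil\}$.
\end{corollary}

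\subsection{Realizable Splits of Triangulations}\label{sec:char}

Throughout this subsection, $G$ is a plane triangulation with $k\ge1$ inner vertices, and $r$ is its inner face at the edge $s_1s_2$.

\begin{theorem}\label{thm:char}
For a split $S$ of $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some framed representation of $G$ realizes $S$.
\item[(b)] The angle graph $R(S)$ is a tree.
\item[(c)] The group graph $F(S)$ is a tree.
\end{enumerate}
If they hold, a representation as in (a) can be computed in linear time.
\end{theorem}

The two trees play different roles. The tree $F(S)$ decides which end of each edge is a tip, and $R(S)$ decides where each \textsf{T} has its flat angle.

\begin{proof}
\emph{Equivalence of (b) and (c).}
This is a variant of the duality between trees and cotrees. Contract the outer triangle and its exterior to the point $\rho$, which yields a sphere. Draw $R(S)$ by placing a point in each inner face and joining it to its vertices through the selected angles. The three edges of $R(S)$ at an inner vertex $v$ form three sectors, each containing one group. Draw $F(S)$ by moving each group slightly away from $v$ into its sector. The two drawings are planar and disjoint.

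A cycle of $F(S)$ through an edge $e$ separates the points of the two faces incident to $e$. A cycle of $R(S)$ uses two of the three selected angles at some inner vertex, so it separates one group of this vertex from the other two. Hence, if one of the two graphs is connected, then the other is acyclic. Since both have $3k+1$ nodes and $3k$ edges, one is a tree if and only if the other is.

\medskip\noindent
\emph{From (b) and (c) to (a).}
Root $F(S)$ at $\rho$ and $R(S)$ at $r$. Every group has a parent edge in $F(S)$, and every inner edge of $G$ is the parent edge of exactly one group.

We expand $G$ to a plane graph $H$. Let $e_1,\dots,e_t$ be a group of an inner vertex $v$, in clockwise order, and let $e_i$ be its parent edge. Subdivide $e_i$ by $t-1$ new nodes close to $v$. Detach the other edges of the group from $v$ and attach each of them to its own new node: walking away from $v$, first $e_1,\dots,e_{i-1}$ on the left and then $e_t,\dots,e_{i+1}$ on the right. This preserves planarity. We call the subdivided edge $e_i$ the \emph{arm} of the group, and $v$ a \emph{center}. Similarly, stretch each outer vertex to a path on the outer cycle that has one node for each of its inner edges. Finally, put one \emph{corner node} on each of $s_1s_3$ and $s_2s_3$, and two on $s_1s_2$.

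The faces of $H$ correspond to those of $G$. Each inner edge $e$ of $G$ has become an arm that starts at a center and ends at a node of degree three on another arm or on the outer cycle. This is the \emph{contact node} of $e$. Label the angles of $H$ as follows.
\begin{itemize}
\item At the contact node of $e$, the two angles next to $e$ are $90^\circ$ and the third is $180^\circ$.
\item At a center $v$, the three angles lie in the three faces adjacent to $v$ in $R(S)$. The angle in the parent of $v$ is $180^\circ$, and the angles in its two children are $90^\circ$.
\item At a corner node, the inner angle is $90^\circ$ and the outer angle is $270^\circ$.
\end{itemize}
An inner face $f\ne r$ gets one right angle from each of its three edges in $G$, and a fourth from its parent in $R(S)$. The face $r$ has no parent, but it gets two right angles from $s_1s_2$. The outer face has four angles of $270^\circ$. All remaining angles are flat. Thus, Theorem~\ref{thm:tamassia} yields a drawing of $H$ in linear time. In this drawing, the outer cycle is a rectangle, each arm is straight, and the three arms at each center form a \textsf{T}. It is a framed representation that realizes $S$.

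\medskip\noindent
\emph{From (a) to (c).}
Consider a framed representation that realizes $S$. Each of the $3k$ inner edges uses its own tip, so all $3k$ tips are contacts. View the representation as a connected plane graph $H$ whose nodes are the centers, the contacts, and the four corners of the frame. No inner face of $H$ has an angle larger than $180^\circ$, so each has exactly four right angles. As above, the edges of $G$ account for all four in $r$ and for three in every other inner face. Hence:
\begin{equation}\label{eq:owner}
\text{each inner face other than $r$ has exactly one right angle at a center.}
\end{equation}

Direct each edge of $F(S)$ away from the group whose tip it uses. Then $\rho$ has out-degree zero and every other node has out-degree one. If $F(S)$ is not a tree, it therefore contains a directed cycle. Follow each arm of this cycle from the tip of the previous arm to its own tip. This gives a simple closed curve $Z$ in $H$ that contains no center and avoids the frame. Let $j$ be the number of centers inside $Z$. Each of them has two right angles, and $r$ lies outside $Z$. By~\eqref{eq:owner}, exactly $2j$ faces lie inside $Z$.

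Now let $H'$ be the part of $H$ on and inside $Z$. All its nodes have degree at least two. Starting from a center inside $Z$, follow an arm until it ends or first meets $Z$. We stop at a contact that has degree three in $H'$. Different arms give different stops: a stop inside $Z$ is the tip of only one arm, and a stop on $Z$ has only one edge not in $Z$. Together with the centers, this gives $4j$ nodes of degree three, so $|E(H')|-|V(H')|\ge2j$. By Euler's formula, at least $2j+1$ faces lie inside $Z$, a contradiction.\qed
\end{proof}

\begin{remark}
By (b), the realizable splits are the common bases of a graphic matroid and a partition matroid on the angles at the inner vertices. Suppose that we specify at which angles the two edges must share an arm, at which they must not, and what it costs to separate them at the others. Then weighted matroid intersection~\cite{Edmonds} finds in polynomial time a cheapest framed representation that meets the specification, or shows that there is none.
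\end{remark}

\subsection{Constructing a Balanced Split}\label{sec:split}

We select the angles one vertex at a time. When a vertex is processed, the earlier choices will color its angles with three colors, and any three angles of different colors will be a valid selection. We call such a triple \emph{rainbow}. We have no control over the coloring, so we show that every coloring has a balanced rainbow triple.

\begin{lemma}\label{lem:rainbow}
Let $v$ be a vertex with $d$ original edges and any number of other edges, and let $(w,h)$ be admissible for $d$. Color the angles at $v$ with three colors such that each color occurs. Then there is a rainbow triple such that two of its groups contain at most $h$ original edges and the third contains at most $w$. It can be found in time linear in the number of angles.
\end{lemma}

\begin{proof}
For distinct angles $a$ and $b$, let $[a,b]$ be the number of original edges that are passed when going clockwise from $a$ to $b$. We first find a rainbow triple $a,b,c$, in clockwise order, with
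\begin{equation}\label{eq:short}
[a,b]\le h\qquad\text{and}\qquad[b,c]\le h .
\end{equation}

Assume first that for each pair of colors there is an edge whose two angles have these colors. Pick one edge per pair, call them $e_1,e_2,e_3$ in clockwise order, and let $b_i$ be the angle directly after $e_i$. Since $[b_1,b_2]+[b_2,b_3]+[b_3,b_1]=d$, we may assume that $[b_1,b_2]\le\lfloor d/3\rfloor\le h$. Let $a$ be the angle directly before $e_1$, and let $b=b_1$. The color that is missing at $e_1$ occurs at an angle $c$ next to $e_2$. Then $[a,b]\le1\le h$ and $[b,c]\le[b_1,b_2]\le h$.

Otherwise, two colors, say red and blue, never occur at consecutive angles. If we ignore the third color, the cyclic sequence of angles changes between red and blue at least twice. Each change gives a clockwise interval from an angle $a$ to an angle $c$ such that one end is red, the other is blue, and the interior is non-empty and has the third color. These intervals share no edge, so one of them satisfies $[a,c]\le\lfloor d/2\rfloor$. From $d\le3h+2$ and $h\ge1$ we get $\lfloor d/2\rfloor\le2h$. Let $b$ be the last interior angle of this interval with $[a,b]\le h$; the first interior angle qualifies. Either $b$ directly precedes $c$, or $[a,b]=h$. In both cases $[b,c]\le h$. This establishes~\eqref{eq:short}.

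If $[c,a]\le w$, we are done. Otherwise, $[a,c]<d-w\le h$. In particular, $[b,c]<h$, whereas $[b,a]\ge[c,a]>w\ge h$. Hence, there is an angle $g$ in the interior of the clockwise interval from $c$ to $a$ with $[b,g]=h$. Let $g$ replace the angle of the triple that has the same color. The new rainbow triple is $(a,b,g)$, $(a,c,g)$, or $(b,c,g)$. In each case, its first two groups lie within the interval from $a$ to $c$ or within the interval from $b$ to $g$, so each contains at most $h$ original edges. The third group lies within the interval from $g$ to $b$, so it contains at most $d-h\le w$.

A constant number of scans around $v$ suffices for all steps.\qed
\end{proof}

\begin{lemma}\label{lem:split}
Let $G$ be a plane triangulation with $N\ge4$ vertices in which some edges are called original. For each inner vertex $v$, let $(w_v,h_v)$ be admissible for the number of original edges at $v$. Then one can compute in linear time a split $S$ such that $R(S)$ is a tree and, at each inner vertex $v$, two groups contain at most $h_v$ original edges and the third contains at most $w_v$.
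\end{lemma}

\begin{proof}
Take a canonical ordering and process the inner vertices in the order $v_{N-1},\dots,v_3$. For $2\le i\le N-1$, let $R_i$ be the graph whose nodes are the vertices $v_{i+1},\dots,v_{N-1}$ and the lower faces of $v_{i+1},\dots,v_N$, and whose edges are the angles selected at these vertices. We maintain the following invariant.
\begin{quote}
The graph $R_i$ is a forest, and each of its components contains the face $f(e)$ for exactly one edge $e$ of $P_i$.
\end{quote}
We refer to this component as the \emph{component of $e$}. Initially, $R_{N-1}$ consists of the lower faces of $s_3$ as isolated nodes, one for each edge of $P_{N-1}$. So the invariant holds.

Let $3\le i\le N-1$, and let $e_1$ and $e_2$ be the two edges of $P_i$ at $v_i$. Each face at $v_i$ is either a lower face of $v_i$ or a node of $R_i$. Color the angle $(v_i,f)$ red if $f$ lies in the component of $e_1$, blue if $f$ lies in the component of $e_2$, and green otherwise. All colors occur: the angle in $f(e_1)$ is red, the angle in $f(e_2)$ is blue, and the angles in the lower faces of $v_i$ are green. Select the rainbow triple given by Lemma~\ref{lem:rainbow}.

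To obtain $R_{i-1}$, first add the lower faces of $v_i$ as isolated nodes. Their bases are exactly the edges of $P_{i-1}$ that are not in $P_i$. At this point, there is one component for each edge of $P_{i-1}$, and there are two more, namely those of $e_1$ and $e_2$. Adding $v_i$ with its three selected angles joins these two components to a third one. This creates no cycle and restores the invariant.

The path $P_2$ has a single edge. Hence, $R_2=R(S)$ is a tree.

Apart from maintaining the components, we spend time $O(\deg(v_i))$ on $v_i$. The components require $O(N)$ union and find operations. Every union is along an edge of the vertex--face incidence graph of $G$, which is planar and known in advance. Gustedt~\cite{Gustedt} showed that, under this restriction, the operations can be performed in linear total time.\qed
\end{proof}

\section{Lower Bounds}

We now show that the results of Sect.~\ref{sec:main} cannot be improved by using the fourth arm, or by allowing edges without bends. The obstruction is a count of corners.

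\begin{lemma}\label{lem:corners}
Let $C$ be a cycle of length $\ell$ in a one-bend box drawing. Then at most $3\ell-4$ corners of the boxes of $C$ lie on the inner side of $C$. In particular, a triangle $C$ has a vertex whose edges on and inside $C$ are all attached to two adjacent sides of its box.
\end{lemma}

\begin{proof}
The boxes and edges of $C$ enclose a simple orthogonal polygon. It has $2\ell$ convex corners where the edges meet the boxes, and at most $\ell$ further convex corners at bends. Each box corner on its boundary is reflex. The bound follows since there are four more convex corners than reflex ones. For $\ell=3$, there are at most five box corners on the inner side, so one box contributes at most one.\qed
\end{proof}

\begin{theorem}\label{thm:lower}
For each of the following cases, there is a graph of maximum degree $\Delta$ such that, in every one-bend box drawing, some box has at least $q$ edges on two adjacent sides:
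\begin{enumerate}
\item[(i)] a plane graph, with $\Delta\ge2$ and $q=\Delta$;
\item[(ii)] a planar graph whose embedding may be chosen, with $\Delta\ge4$ and $q=\Delta-1$;
\item[(iii)] a planar 3-tree whose embedding may be chosen, with $\Delta\ge9$ and $q=\Delta-3$.
\end{enumerate}
Every plus-contact representation of this graph has an arm of load at least $\lceil q/2\rceil$.
\end{theorem}

\begin{proof}
The last statement follows from the first by Lemma~\ref{lem:boxes}. For (i), attach $\Delta-2$ leaves to each vertex of a triangle, embed them inside, and apply Lemma~\ref{lem:corners}.

For (ii) and (iii), we construct a graph whose vertex set is partitioned into two triangles $C_1,C_2$ and two connected subgraphs $K_1,K_2$. For $i=1,2$, it has the following properties.
\begin{itemize}
\item Removing $C_i$ leaves exactly two components, one of which is $K_i$, and both are adjacent to all vertices of $C_i$.
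\item Each vertex of $C_i$ has at least $q-2$ neighbors in $K_i$.
\end{itemize}
In any planar drawing, the two components lie on different sides of $C_i$. Otherwise, we could put a new vertex on the empty side, join it to $C_i$, and obtain a planar graph with a $K_{3,3}$-minor. If $K_1$ is outside $C_1$, then $C_2$ is inside $C_1$. Thus, $C_1$ is outside $C_2$, and $K_2$ is inside $C_2$. So some $K_i$ lies inside $C_i$, and Lemma~\ref{lem:corners} gives the claim.

For (ii), let $K_i$ be a cycle of length $3(\Delta-3)$. Divide it into three paths with $\Delta-3$ vertices each, and join each vertex of $C_i$ to all vertices of its own path. Connect $C_1$ and $C_2$ by a perfect matching.

For (iii), start with $K_4$ on the vertices $1,2,3,4$. Insert vertex $5$ into the face $234$ and vertex $6$ into the face $345$. Let $C_1=123$ and $C_2=456$. Each vertex of one triangle has at most three neighbors in the other. Fill each face $C_i=abc$ as follows. Insert a vertex $x$, and then one vertex into each of $abx$, $bcx$, and $cax$. Now $a$, $b$, and $c$ have degree at most~$8$. Let $y_0=x$ and let $y_1$ be the vertex in $abx$. Insert $y_j$ into the face $ay_{j-2}y_{j-1}$ for $j=2,3,\dots$ until $a$ has degree $\Delta$. Do the same for $b$ within $bcx$ and for $c$ within $cax$. The vertices inserted into $C_i$ form $K_i$. Among them, $x$ has degree at most~$9$ and all others have degree at most~$5$.\qed
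\end{proof}

By (i), the bound in Corollary~\ref{cor:half} is attained for every $\Delta\ge2$. By (iii), the optimal constant for $c$-balanced representations is $1/2$, both for planar graphs and for planar 3-trees. Finally, two adjacent sides of a $w\times h$ box have room for only $w+h$ edges, so (i) and Corollary~\ref{cor:boxes} give the following.

\begin{corollary}\label{cor:exact}
Let $1\le h\le w\le2h$ be integers. Every plane graph of maximum degree $\Delta$ has a one-bend grid drawing in which each vertex is a $w\times h$ or an $h\times w$ box if and only if $\Delta\le w+h$.
\end{corollary}

\section{Open Problems}

\begin{itemize}
\item What is the optimal constant for plane graphs in which no triangle encloses a vertex? It is at most $1/2$. It is at least $1/3$, since by Lemma~\ref{lem:corners} every cycle has a box with at most two corners on the inner side.
\item Does Corollary~\ref{cor:exact} hold without the bound on the aspect ratio?
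\item What is the optimal constant for 2-trees? The bounds $1/4$ and $1/3$ from~\cite{DM} still stand.
\item How hard is it to minimize the maximum load for a given plane graph? Some load is always at least $\lceil\Delta/4\rceil$, so Corollary~\ref{cor:half} gives a 2-approximation.
\end{itemize}

\appendix

\section{Proof of Lemma~\ref{lem:boxes}}

Let $(x_v,y_v)$ be the center of $v$. If an edge $uv$ uses a vertical arm of $u$, then it uses a horizontal arm of $v$, and its contact is the point $(x_u,y_v)$.

For (i), change the numbers $x_v$ and $y_v$ slightly to make them distinct, and let each tip follow the arm that it touches. The contacts are distinct points in the interior of the touched arms. Hence, a sufficiently small change preserves all contacts and creates no new ones.

For (ii), apply (i). Reserve for each vertex a block of consecutive grid columns as wide as its box. Order the blocks by $x_v$ and leave one empty column between consecutive blocks. Do the same for the rows, and place each box where its two blocks meet.

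Consider a horizontal arm of $v$. Assign distinct rows of the block of $v$ to its edges, from top to bottom, in the following order. First come the edges to vertices above $v$, by increasing distance of their contact from the center of $v$. Then come the edges to vertices below $v$, by decreasing distance. Assign columns to the edges of each vertical arm symmetrically. Every edge now has a column at one end and a row at the other, and we draw it along these with one bend. The edges leave each box in the cyclic order of the contacts around its shape.

It remains to check planarity. A segment stays within the block of the vertex at which it starts, so it meets no other box. Two segments on the same grid line leave the same box on opposite sides and are disjoint. Suppose that the vertical segment of an edge $e$, starting at $u$, meets the horizontal segment of an edge $e'\ne e$, starting at $v$. Then $u\ne v$, and $(x_u,y_v)$ lies on the shapes of both $u$ and $v$. It is therefore the contact of the edge $uv$. By symmetry, assume that it is a tip of $u$. The only edge that follows this arm all the way to its tip is $uv$, so $e=uv$. Thus, $e'$ uses the same arm of $v$ as $e$, and its contact is farther from the center of $v$. By the chosen order, the row of $e$ is closer to $u$ than the row of $e'$. Hence, the vertical segment of $e$ ends before it reaches $e'$, a contradiction.

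The bounds on the width and the height follow from the choice of the blocks. The order on each arm can be read off the representation, so the construction takes linear time.\qed

\end{document}
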